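# Optimal output consensus of uncertain nonlinear agents under minimal connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang and Wang solved the optimal output consensus problem for uncertain scalar normal-form agents. They assumed known control directions, strongly convex costs and a fixed balanced digraph, and left MIMO agents and time-varying digraphs open. We solve the problem for MIMO agents with unknown invertible input matrices, on every time-varying digraph whose persistent edges form a strongly connected graph. No balance, dwell time or bound on communication gaps is needed. For switching graphs this connectivity condition is also necessary. One controller handles arbitrary convex $C^2$ costs whose sum has a minimizer. A second handles nonconvex costs using only gradients measured at the outputs. Both are time-invariant, work from every initial state, and keep all signals bounded.

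## 1. The problem and known results

There are $N$ agents, labelled $1,\dots,N$. Agent $i$ has an output $y_i\in\mathbb R^d$, an input $u_i\in\mathbb R^d$ and a private $C^2$ cost $f_i:\mathbb R^d\to\mathbb R$. Put $f=\sum_i f_i$.

Write $D=d/dt$, and let $y_{[l]}$ be the $l$th component of $y$. With the agent index omitted, the dynamics are

$$
\dot z=h(z,x,w),\qquad \big(D^{n_l}y_{[l]}\big)_{l=1}^d=g(z,x,w)+B(z,x^-,w)\,u. \tag{1}
$$

Here $n_l\ge1$, the vector $x$ collects the $D^jy_{[l]}$ with $0\le j<n_l$, and $x^-$ collects those with $j<n_l-1$. The agent measures $x$. It knows neither the state $z$ nor the constant parameter $w\in W$. The functions $h,g,B$ are smooth. They, the $n_l$ and $\dim z$ may differ between agents.

The communication weights $a_{ij}:[0,\infty)\to[0,\infty)$ are bounded and measurable. Agent $i$ hears agent $j$ at time $t$ when $a_{ij}(t)>0$. Solutions are understood in the sense of Carathéodory.

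**Problem** (as in [1]). Find distributed time-invariant controllers with the following property. For every $w\in W$, every initial time and every initial state of the plants and controllers, the solution exists for all later times, is bounded, and all $y_i$ converge to a common minimizer of $f$.

**Known results on fixed graphs.**

- Tang and Wang [1] treat $d=1$, $B=b(w)\ge b_0>0$ and input-to-state stable $z$-dynamics. The costs are strongly convex with Lipschitz gradients, and the digraph is balanced and strongly connected. The gains depend on Laplacian eigenvalues and on global curvature bounds.
- Zhang, Liu, Wang and Ji [2] allow an unbalanced digraph, output feedback and disturbances. Their result is semiglobal. It retains $d=1$, known signs and the same cost assumptions, and it needs labels and prescribed initial controller states.
- Tang [3] allows unknown signs of scalar input gains. Liu, Qin, Hong and Jiang [4] use measured gradients.
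- For single integrators, Zhang, Hao, Liu and Ji [5] remove the global constants. They allow nonconvex local costs with globally Lipschitz gradients, with partly prescribed initial states.

**Known results on time-varying digraphs.** These concern optimization without uncertain plants.

- The continuous-time method of [6] needs balance and *uniform* joint strong connectivity.
- The discrete-time methods of [7, 8] drop balance but keep uniformity. Without uniformity, linear averaging on digraphs can fail even to reach consensus [9].
- Cutting-plane consensus [10] needs no uniformity. It is a discrete algorithm that solves a linear program at each step and must be initialized with valid constraints.

## 2. Main result

Call the edge $j\to i$ *persistent* if $\int_0^\infty a_{ij}=\infty$.

**(G)** The persistent edges form a strongly connected digraph.

For signals on an interval $[t_0,T)$ with $T\le\infty$, put

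$$\|\phi\|_*=\|\phi\|_\infty+\|\phi\|_2,\qquad [r]=\|r\|_\infty+\|\dot r\|_2 .$$

References $r$ are always locally absolutely continuous. Let $Er$ be the value of $x$ for a constant output $r$, and let $\operatorname{Sym}M=(M+M^\top)/2$.

**(P)** Each agent has a smooth map $z^*(r,w)$ and a nondecreasing function $\Gamma\ge1$ with the following property. For each $w\in W$ there are a number $R_w$ and an orthogonal matrix $U_w$ such that, for all $R\ge R_w$:

- **(P1)** $\operatorname{Sym}(B(z,x^-,w)U_w)\succeq I/\Gamma(R)$ whenever $|z|,|x^-|\le R$.
- **(P2)** On any interval $[t_0,T)$, if $\dot z=h(z,x,w)$ and $|z(t_0)|,\ [r],\ \|x-Er\|_*\le R$, then $\|z-z^*(r,w)\|_*\le\Gamma(R)$.

The designer knows the functions $h,g,B,z^*,\Gamma$, but not $w,W,R_w$ or $U_w$.

If $B=B(w)$, then (P1) only asks that $B(w)$ be invertible: use the polar decomposition and take $\Gamma$ unbounded. Fully actuated Euler–Lagrange systems with smooth positive definite inertia $M(y,w)$ satisfy (P) with $U_w=I$.

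**Theorem 1.** Assume (G) and (P).

**(A) Convex costs.** Suppose that every $f_i$ is convex and that $f$ attains its minimum. Then the controller (2), (5) solves the Problem.

**(B) Nonconvex costs and measured gradients.** Suppose that:

1. $|\nabla^2f_i(y)|\le L(1+|y|)^\kappa$ for some unknown $L,\kappa\ge0$;
2. $f$ has bounded sublevel sets;
3. $f$ has the Łojasiewicz property: each $\bar y$ has a neighbourhood and constants $c>0$, $\alpha\in[0,1)$ such that $|\nabla f(y)|\ge c\,(f(y)-f(\bar y))^\alpha$ there whenever $f(y)>f(\bar y)$.

Use the controller (2), (9), which accesses $f_i$ only through the measurement $\nabla f_i(y_i(t))$. Then every closed-loop solution is forward complete and bounded, and all outputs converge to one critical point of $f$. If $f$ is convex, this solves the Problem.

Condition 3 holds for strongly convex $f$ and for real-analytic $f$ [11]. Thus (B) covers all polynomial costs with coercive sum.

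**What is new.** Each part contains the solvability statement of [1, Theorem 1], as shown in Section 6. The comparison is as follows.

| | [1] | [2] | Theorem 1 |
|---|---|---|---|
| Graph | fixed, balanced | fixed | time-varying, only (G) |
| Input gain | scalar, known sign | scalar, known sign | unknown matrix |
| Local costs | strongly convex, Lipschitz gradient | same as [1] | convex (A), nonconvex (B) |
| Generator gains | depend on graph and costs | sufficiently large | no tuning constants |
| Initial states | all | compact set, partly prescribed | all |

To my knowledge, even for single integrators, no smooth time-invariant controller was known to solve the Problem under (G) alone. Section 6 shows that (G) is sharp.

**Conventions.** Put $\psi(t)=e^{-1/t}$ for $t>0$ and $\psi(t)=0$ otherwise. This function is smooth and nondecreasing, with $0\le\psi\le1$ and $\psi(t)^2\le t\psi(t)$.

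We use three standard facts.

- A maximum of finitely many absolutely continuous functions has, almost everywhere, the derivative of any function attaining it.
- A uniformly continuous function in $L^1$ or $L^2$ tends to zero.
- A Hurwitz linear system satisfies $\|\text{state}\|_*\le C(|\text{initial state}|+\|\text{input}\|_2)$.

## 3. The local tracking controller

Each agent tracks a reference $r=r_i$ supplied by one of the generators below. Put $v_{[l]}=(D+1)^{n_l-1}y_{[l]}$, which is a linear function of $x$. The tracker has states $\eta\in\mathbb R^d$ and $\lambda\in\mathbb R$:

$$
\begin{gathered}
\zeta=v-r,\qquad \theta=\lambda+|\zeta|^2,\\
u=\eta-K(\theta)\zeta,\qquad \dot\eta=-K(\theta)\zeta,\qquad \dot\lambda=|\zeta|^2 .
\end{gathered}\tag{2}
$$

The compensator $\eta$ is adapted from [1], and the variable $\theta$ comes from nonlinear PI control [12]. Searching through gains goes back to Nussbaum and Mårtensson [13].

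**Lemma 2.** Under (P) there is a smooth $K:\mathbb R\to\mathbb R^{d\times d}$, depending only on the known data, with the following property. For every $w\in W$ and every solution of (1), (2) on $[t_0,T)$ with $[r]<\infty$, the signals $z,x,\eta,\lambda,u$ are bounded. If $T=\infty$, then $y-r\to0$.

*Proof.* We have $\dot v=G+Bu$, where $G$ is $g$ plus a linear function of $x$. Hence

$$\dot\zeta=\delta-BK(\theta)\zeta,\qquad \delta:=G+B\eta-\dot r .$$

*Step 1: bounds independent of $K$.* Let $R\ge\max(R_w,|w|)$. Suppose that on some interval starting at $t_0$,

$$|(z,x,\eta)(t_0)|,\quad [r],\quad \|\zeta\|_*\ \le R. \tag{3}$$

In this step, $C$ denotes numbers depending only on $R$ and the known data.

The vector $\tilde x=(x-Er)^-$ solves a linear system with inputs $\zeta$ and $\dot r$, all of whose eigenvalues are $-1$. Also, $x-Er$ is a linear function of $(\tilde x,\zeta)$. Hence $\|x-Er\|_*\le C$, and (P2) gives $\|z-z^*(r,w)\|_*\le C$.

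So $(z,x)$ and $(z^*(r,w),Er)$ stay in a ball of radius $C$. On this ball, smoothness and (P1) give $|B|\le C$, $\operatorname{Sym}(BU_w)\succeq I/C$ and $|B^{-1}|\le C$. Therefore the function $\varphi=B^{-1}G$ and its derivative in $(z,x)$ are bounded there by $C$.

Put $\varphi^*(t)=\varphi(z^*(r,w),Er,w)$. Along the solution,

$$\|\varphi-\varphi^*\|_2\le C,\qquad\|\dot\varphi^*\|_2\le C,\qquad |D(B^{-1})|\le C .$$

The last bound holds because $\dot z$ and $\dot x^-$ do not involve $u$.

Let $\omega=\eta+\varphi^*-B^{-1}\zeta$. From $\dot\eta=u-\eta$ and $B^{-1}\dot\zeta=\varphi+u-B^{-1}\dot r$ we get

$$\dot\omega+\omega=\varphi^*-\varphi+\dot\varphi^*+B^{-1}(\dot r-\zeta)-D(B^{-1})\,\zeta .$$

The input $u$ has cancelled. The right side has $L^2$ norm at most $C$, and $|\omega(t_0)|\le C$. Hence $\|\omega\|_*\le C$.

Finally, $\delta=B(\varphi-\varphi^*+\omega)+\zeta-\dot r$. So there is a number $\Lambda_R\ge1$, depending only on $R$ and the known data, such that (3) implies

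$$
|(z,x,\eta)|,\quad \|x-Er\|_2,\quad \|\delta\|_2^2,\quad |B|\ \le\Lambda_R,\qquad \operatorname{Sym}(BU_w)\succeq I/\Lambda_R . \tag{4}
$$

*Step 2: construction of $K$.* For each integer $R\ge1$, choose a finite set $\mathcal U_R$ of orthogonal matrices that is $1/(2\Lambda_R^2)$-dense in $O(d)$ in operator norm. Choose disjoint closed intervals $I_{R,U}\subset(R-1,R)$, one for each $U\in\mathcal U_R$, of a common length $\ell_R>0$. Put $k_R=1+\Lambda_R/\ell_R$. Let $K$ be any smooth function with

$$K=2\Lambda_Rk_R\,U\quad\text{on } I_{R,U}.$$

Such a function exists because these intervals are disjoint and locally finite.

*Step 3: one interval cannot be crossed.* Given a solution, take an integer

$$R\ge\max\{1,\ R_w,\ |w|,\ |(z,x,\eta)(t_0)|,\ [r]\}$$

so large that $R-1>\theta(t_0)$ and $2\sqrt{R-\lambda(t_0)}\le R$. As long as $\theta\le R$, we have $|\zeta(t)|^2+\int_{t_0}^t|\zeta|^2\le R-\lambda(t_0)$. So (3) and (4) hold during that time.

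Choose $U\in\mathcal U_R$ with $|U-U_w|\le1/(2\Lambda_R^2)$. By (4), $\operatorname{Sym}(BU)\succeq I/(2\Lambda_R)$.

Suppose $\theta$ reaches the right endpoint of $I_{R,U}$, first at time $t_2$. Let $t_1<t_2$ be the last earlier time at which $\theta$ equals the left endpoint. On $[t_1,t_2)$ we have $\operatorname{Sym}(BK)\succeq k_RI$. Since $k_R\ge1$,

$$\dot\theta\le(1-2k_R)|\zeta|^2+2|\zeta||\delta|\le|\delta|^2/k_R .$$

Integration gives $\ell_R\le\Lambda_R/k_R<\ell_R$, a contradiction.

Hence $\lambda(t_0)\le\lambda\le\theta\le R$ throughout, and (4) bounds all the signals. If $T=\infty$, then $y-r\in L^2$. It is uniformly continuous because $\dot y$ is bounded and $\dot r\in L^2$. So $y-r\to0$. ∎

## 4. Convex costs: proof of (A)

### The generator

We first turn optimality into a convex feasibility problem. Consider the Euclidean space

$$\mathcal X=\Big\{X=(r,p_1,\dots,p_N,c_1,\dots,c_N):\ r,p_k\in\mathbb R^d,\ c_k\in\mathbb R,\ \sum_kp_k=0,\ \sum_kc_k=0\Big\}.$$

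Gradients in $X$ are taken within $\mathcal X$. Let $\Psi(t)=\int_0^t\psi$. For $\xi\in\mathbb R^d$ and $\rho\in\mathbb R$ define

$$H_i(X,\xi,\rho)=f_i(r)+\langle p_i,\xi\rangle-f_i(\xi)-\Psi(|\xi|^2-\rho)-c_i .$$

This function is convex in $X$, concave in $\xi$ and nondecreasing in $\rho$.

Agent $i$ has states $X_i\in\mathcal X$, $\xi_i\in\mathbb R^d$ and $s_i,\rho_i\in\mathbb R$. It transmits $(X_i,s_i)$. Its reference $r_i$ is the $r$-block of $X_i$. Put

$$\Delta_{ij}=s_j-s_i+|X_j-X_i|^2,\qquad b_{ij}=a_{ij}\psi(\Delta_{ij}).$$

With $H_i$ and its gradients evaluated at $(X_i,\xi_i,\rho_i)$, the generator is

$$
\begin{aligned}
\dot X_i&=\sum_jb_{ij}(X_j-X_i)-\psi(H_i)\nabla_XH_i, &\qquad \dot\xi_i&=\nabla_\xi H_i,\\
\dot s_i&=\sum_jb_{ij}\Delta_{ij}+2\psi(H_i)H_i, & \dot\rho_i&=\psi(|r_i|^2-\rho_i).
\end{aligned}\tag{5}
$$

The coupling averages the quadratics $|\cdot-X_i|^2+s_i$, but only when averaging raises the minimum value $s_i$. This combines quadratic averaging [14] with a monotone progress value of the kind used in [10].

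### Step 1: boundedness

Let $y^*$ minimize $f$. Define $X^*$ by $r=y^*$, $p_k=\nabla f_k(y^*)$ and $c_k=\langle\nabla f_k(y^*),y^*\rangle$. Then $X^*\in\mathcal X$, because $\nabla f(y^*)=0$. Convexity of $f_i$ gives $H_i(X^*,\xi,\rho)\le0$ for all $\xi,\rho$.

Let $Q_i=|X_i-X^*|^2+s_i$. Expanding the square shows that

$$2\langle X_i-X^*,X_j-X_i\rangle+\Delta_{ij}=Q_j-Q_i.$$

Hence

$$\dot Q_i=\sum_jb_{ij}(Q_j-Q_i)+2\psi(H_i)\big(H_i+\langle\nabla_XH_i,X^*-X_i\rangle\big).$$

By convexity, the last bracket is at most $H_i(X^*,\xi_i,\rho_i)\le0$. So $\max_iQ_i$ is nonincreasing. Each $s_i$ is nondecreasing, so all $X_i$ and $s_i$ are bounded.

Each $\rho_i$ is nondecreasing and at most $\max\{\rho_i(t_0),\sup|r_i|^2\}$. Monotonicity of $\nabla f_i$ gives

$$\langle\xi_i,\dot\xi_i\rangle\le C|\xi_i|-2\psi(|\xi_i|^2-\rho_i)|\xi_i|^2,$$

which is negative for large $|\xi_i|$. So $\xi_i$ is bounded too.

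The solution of (5) is therefore forward complete, and the limits $s_i^\infty$ and $\rho_i^\infty$ exist. Boundedness and $\psi(t)^2\le t\psi(t)$ give $|\dot X_i|^2\le C\dot s_i$. Also, $\psi(H_i)H_i$ is integrable and Lipschitz in time, so it tends to zero. Thus

$$\dot X_i\in L^2,\qquad \limsup_{t\to\infty}H_i(X_i,\xi_i,\rho_i)\le0. \tag{6}$$

### Step 2: distant agents communicate only finitely much

Let $j\to i$ be persistent. If $s_j^\infty>s_i^\infty$, then eventually $\Delta_{ij}\ge c>0$. This gives $\dot s_i\ge c\,\psi(c)\,a_{ij}$, contradicting the boundedness of $s_i$. So $s_j^\infty\le s_i^\infty$, and by (G) all the $s_i^\infty$ are equal.

Fix $\varepsilon>0$. For large $t$, the inequality $|X_i-X_j|\ge\varepsilon$ now implies $\Delta_{ij}\ge\varepsilon^2/2$. Since $\dot s_i$ is integrable,

$$e_\varepsilon:=\sum_{i,j}a_{ij}\,\mathbf 1\{|X_i-X_j|\ge\varepsilon\}\in L^1 . \tag{7}$$

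### Step 3: limit points are locally feasible

Define

$$\mathcal C_i=\{Z\in\mathcal X:\ H_i(Z,y,\rho_i^\infty)\le0\ \text{ for all }y\in\mathbb R^d\}.$$

Suppose $X_i(t_n)\to Z$ with $t_n\to\infty$. We claim that $Z\in\mathcal C_i$.

Fix $y$ and $\tau>0$. Concavity in $\xi$ gives

$$\tfrac12D|\xi_i-y|^2\le H_i(X_i,\xi_i,\rho_i)-H_i(X_i,y,\rho_i).$$

Since $\dot X_i\in L^2$, we have $\sup_{[t_n,t_n+\tau]}|X_i-Z|\to0$. Integrate over $[t_n,t_n+\tau]$, let $n\to\infty$ and use (6). This gives

$$\tau H_i(Z,y,\rho_i^\infty)\le\tfrac12\sup_t|\xi_i(t)-y|^2.$$

Letting $\tau\to\infty$ proves the claim.

Now let $Z$ be any point of $\mathcal C_i$. Since $\rho_i\le\rho_i^\infty$, we have $H_i(Z,\xi_i,\rho_i)\le0$ at all times. By convexity,

$$\psi(H_i)\langle\nabla_XH_i,Z-X_i\rangle\le-\psi(H_i)H_i\le0.$$

Consequently,

$$D|X_i-Z|^2\le\sum_jb_{ij}\big(|X_j-Z|^2-|X_i-Z|^2\big)\qquad(Z\in\mathcal C_i). \tag{8}$$

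### Step 4: convergence to a common point

Consider pairs $(A,Z)$, where $A$ is a nonempty set of agents and a single sequence $t_n\to\infty$ has $X_i(t_n)\to Z$ for all $i\in A$. Such pairs exist by boundedness. Choose one with $|A|$ maximal. By Step 3, $Z\in\mathcal C_i$ for all $i\in A$. Put $V=\max_{i\in A}|X_i-Z|^2$.

There are $\varepsilon>0$ and $T$ such that

$$t\ge T\ \text{ and }\ V(t)\le\varepsilon^2\quad\Longrightarrow\quad|X_j(t)-Z|\ge2\varepsilon\ \text{ for all }j\notin A .$$

Otherwise, take counterexamples with $\varepsilon=1/n$ and $T=n$, and pass to a subsequence with a fixed $j$. Then $(A\cup\{j\},Z)$ is such a pair, contradicting maximality.

Suppose $t\ge T$ and $V(t)\le\varepsilon^2$. Apply (8) to an $i\in A$ attaining $V$. The terms with $j\in A$ are nonpositive. For $j\notin A$ we have $|X_i-X_j|\ge\varepsilon$ and $b_{ij}\le a_{ij}$. So $\dot V\le Ce_\varepsilon$ at almost every such time.

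By (7), the numbers $V(t_n)+C\int_{t_n}^\infty e_\varepsilon$ tend to zero. Once $t_n\ge T$ and this number is below $\varepsilon^2$, the function $V$ cannot reach $\varepsilon^2$ after $t_n$. It is then bounded by this number for all $t\ge t_n$. Hence $V\to0$.

It follows that eventually $|X_i-X_j|\ge\varepsilon$ for all $i\in A$ and $j\notin A$. By (7), no persistent edge enters $A$. By (G), $A$ contains every agent. Thus all $X_i$ converge to $Z\in\bigcap_i\mathcal C_i$.

### Step 5: optimality

Let $\bar r$ be the $r$-block of $Z$. The integrable function $\dot\rho_i$ tends to $\psi(|\bar r|^2-\rho_i^\infty)$, so $|\bar r|^2\le\rho_i^\infty$.

Sum the inequalities $H_i(Z,y,\rho_i^\infty)\le0$ over $i$. The $p$- and $c$-terms cancel, leaving

$$f(\bar r)\le f(y)+\sum_i\Psi(|y|^2-\rho_i^\infty)\qquad\text{for all }y .$$

The last sum and its gradient vanish at $y=\bar r$. So the right side is minimized at $\bar r$, and $\nabla f(\bar r)=0$. Hence $\bar r$ minimizes $f$.

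By (6), $[r_i]<\infty$. Lemma 2 gives forward completeness and boundedness of the plants and trackers, and $y_i\to\bar r$. ∎

## 5. Nonconvex costs and measured gradients: proof of (B)

### The generator

All information is now carried by nondecreasing counters, which spread by a smooth form of max-consensus. The symbols $p,q,r,s$ are defined afresh.

Let $M=\{\pm e_1,\dots,\pm e_d\}$ be the signed coordinate vectors. Agent $i$ stores and transmits real numbers $p_{im}$ and $q_{ikm}$, for $m\in M$ and $1\le k\le N$. Agent 1 also stores $r\in\mathbb R^d$ and $s\in\mathbb R$, and computes

$$P_m=s+\langle m,r\rangle,\qquad \beta_m=\sum_kq_{1km}-N\sinh s,\qquad \nu_m=\prod_{m'\in M}\psi(2\beta_m+\beta_{m'}).$$

Agent $k$ computes

$$J_{km}=\prod_{m'\in M}\psi\Big(\sinh\big(p_{km'}-\langle m',y_k\rangle\big)-\langle m,\nabla f_k(y_k)\rangle-q_{kkm}\Big).$$

The generator and the references are

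$$
\begin{aligned}
\dot r&=\sum_m\nu_m\,m,\qquad \dot s=\sum_m\big(2\nu_m+\psi(p_{1m}-P_m)\big),\\
\dot p_{im}&=\sum_ja_{ij}\psi(p_{jm}-p_{im})+\mathbf 1_{i=1}\,\psi(P_m-p_{1m}),\\
\dot q_{ikm}&=\sum_ja_{ij}\psi(q_{jkm}-q_{ikm})+\mathbf 1_{i=k}\,J_{km},\\
r_i&=\tfrac12\sum_mp_{im}\,m .
\end{aligned}\tag{9}
$$

For the analysis, put

$$\sigma_k=\min_{m'}\big(p_{km'}-\langle m',y_k\rangle\big),\qquad \Phi_{km}=\sinh\sigma_k-\langle m,\nabla f_k(y_k)\rangle .$$

Then $J_{km}>0$ exactly when $q_{kkm}<\Phi_{km}$.

### Step 1: existence and upper bounds

All derivatives in (9) are bounded. So $[r_i]<\infty$ on every finite interval of existence, and Lemma 2 excludes finite escape.

The largest copy of a counter can increase only through its source term. Hence, for $t\ge T$,

$$
\begin{aligned}
\max_ip_{im}(t)&\le\max\Big\{\max_ip_{im}(T),\ \sup_{[T,t]}P_m\Big\},\\
\max_iq_{ikm}(t)&\le\max\Big\{\max_iq_{ikm}(T),\ \sup_{[T,t]}\Phi_{km}\Big\}.
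\end{aligned}\tag{10}
$$

Also $|\dot r|\le\dot s/2$. Therefore $\dot P_m\ge\dot s/2\ge0$ and $|r|\le s/2+C$.

### Step 2: $s$ is bounded

Suppose instead that $s\to\infty$. Then $P_m$ increases to infinity. By (10), for all large $t$ we have $p_{im}\le P_m$ for all $i,m$. Consequently,

$$\dot s=2\sum_m\nu_m,\qquad \sigma_k\le s-\epsilon_k,\quad\text{where }\epsilon_k=|y_k-r|_\infty .$$

We need the elementary inequality

$$\sinh s-\sinh(s-\epsilon)\ge\frac\epsilon4\cosh\frac{s+\epsilon}6\qquad(s,\epsilon\ge0). \tag{11}$$

To prove it, let $\mu=\max(s,|s-\epsilon|)$. Then $\epsilon\le2\mu$ and $s+\epsilon\le3\mu$. Consider the quarter of $[s-\epsilon,s]$ next to an endpoint of modulus $\mu$. Each of its points has modulus at least $\mu/2$. Integrating $\cosh$ over this quarter gives (11).

Condition 1 gives, for $s\ge0$,

$$|\nabla f_k(y_k)-\nabla f_k(r)|\le C(1+s+\epsilon_k)^\kappa\,\epsilon_k.$$

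For large $s$, (11) shows that this is at most $\sinh s-\sinh(s-\epsilon_k)$, whatever the value of $\epsilon_k\ge0$. So eventually

$$\Phi_{km}\le F_{km}:=\sinh s-\langle m,\nabla f_k(r)\rangle .$$

Moreover, for large $t$,

$$\dot F_{km}\ge\big(\cosh s-\tfrac L2(1+|r|)^\kappa\big)\dot s\ge\dot s .$$

So $F_{km}$ eventually increases to infinity. By (10), eventually $q_{ikm}\le F_{km}$. Summing over $k$ gives

$$\beta_m\le-\langle m,\nabla f(r)\rangle\qquad\text{for all }m\in M\text{ and all large }t. \tag{12}$$

If $\nu_m>0$, then (12) gives $2\beta_m>-\beta_{m'}\ge\langle m',\nabla f(r)\rangle$ for every $m'$. Hence

$$-\langle m,\nabla f(r)\rangle\ge\beta_m>\tfrac12|\nabla f(r)|_\infty.$$

For large $t$ it follows that

$$\frac{d}{dt}f(r)\le-\tfrac14|\nabla f(r)|_\infty\,\dot s, \tag{13}$$

and the left side is strictly negative whenever $\dot s>0$.

We finish with Łojasiewicz's length argument. By (13) and condition 2, $r$ is bounded and $f(r)$ eventually decreases to a limit $f_\infty$. Since $s$ is not eventually constant, $f(r)>f_\infty$ for all large $t$.

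The limit set of $r$ is compact, and $f=f_\infty$ on it. Cover it by finitely many of the neighbourhoods in condition 3. Eventually $r$ lies in their union and $f(r)-f_\infty\le1$. So there are a single $c>0$ and a single $\alpha<1$ with

$$|\nabla f(r)|_\infty\ge c\,(f(r)-f_\infty)^\alpha$$

for large $t$. Now (13) gives

$$\dot s\le-C\frac{d}{dt}(f(r)-f_\infty)^{1-\alpha}.$$

So $s$ is bounded, a contradiction.

### Step 3: the limit is critical

Since $s$ is bounded and $|\dot r|\le\dot s/2$, we have $s\to\bar s$ and $r\to\bar r$. By (10), the nondecreasing counters $p_{im}$ are bounded. Thus $\dot r_i\in L^1\cap L^\infty$, and $[r_i]<\infty$.

By Lemma 2, the plants and trackers are bounded and $y_i-r_i\to0$. So the $\Phi_{km}$ are bounded. By (10), the nondecreasing counters $q_{ikm}$ are bounded too. All counters therefore converge.

If $j\to i$ is persistent, then $p_{jm}^\infty\le p_{im}^\infty$, since otherwise $\dot p_{im}$ would not be integrable. By (G), $p_{im}^\infty$ does not depend on $i$. The same argument applies to $q_{ikm}^\infty$.

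A convergent integrable function has limit zero. Apply this to $\psi(P_m-p_{1m})$ and $\psi(p_{1m}-P_m)$. It gives $p_{im}^\infty=\bar s+\langle m,\bar r\rangle$. Hence $r_i\to\bar r$, $y_i\to\bar r$ and $\sigma_i\to\bar s$.

Apply it next to $J_{km}$. It gives $q_{kkm}^\infty\ge\sinh\bar s-\langle m,\nabla f_k(\bar r)\rangle$. Therefore

$$\beta_m^\infty\ge-\langle m,\nabla f(\bar r)\rangle\qquad\text{for all }m\in M .$$

Suppose $\nabla f(\bar r)\ne0$. Choose $m$ with $-\langle m,\nabla f(\bar r)\rangle=|\nabla f(\bar r)|_\infty$. Then

$$2\beta_m^\infty+\beta_{m'}^\infty\ge|\nabla f(\bar r)|_\infty>0\qquad\text{for all }m'.$$

So $\nu_m$ has a positive limit, contradicting the boundedness of $s$. Hence $\nabla f(\bar r)=0$. ∎

## 6. Comparison with Tang–Wang, and sharpness

**The hypotheses of [1] imply ours.** A fixed strongly connected digraph satisfies (G). Strongly convex costs with bounded Hessians satisfy the hypotheses of both (A) and (B). The gain $b(w)\ge b_0>0$ satisfies (P1).

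It remains to check (P2). Put $\bar z=z-z^*(r,w)$ and $e=y-r$. Assumptions 3 and 4 of [1] provide $z^*$ and a function $V$ such that, with $e$ and $\dot r$ as inputs,

$$\underline\alpha(|\bar z|)\le V(\bar z)\le\overline\alpha(|\bar z|),\qquad \dot V\le-\alpha(|\bar z|)+\sigma_e\gamma_e(e)e^2+\sigma_\mu\gamma_\mu(r)\dot r^2 .$$

Here $\underline\alpha,\overline\alpha,\alpha\in\mathcal K_\infty$ and the smooth functions $\gamma_e,\gamma_\mu$ are known. The constants $\sigma_e,\sigma_\mu$ are unknown. It is also assumed that $\limsup_{t\downarrow0}\alpha^{-1}(t^2)/t<\infty$, which implies $\alpha(t)\ge ct^2$ on each bounded interval.

Take $R_w\ge\max(|w|,\sigma_e,\sigma_\mu)$. Under the premises of (P2), integration bounds

$$\underline\alpha(|\bar z(t)|)+\int_{t_0}^t\alpha(|\bar z|)$$

by a known function of $R$. This bounds first $\|\bar z\|_\infty$ and then $\|\bar z\|_2$, which is (P2).

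**Proposition 3 (sharpness).** Consider scalar integrators with costs $f_i(y)=(y-c_i)^2$.

(a) Suppose every non-persistent weight is eventually zero. This holds for switching among finitely many weighted digraphs with a dwell time. Then distributed controllers solving the Problem for all $c_1,\dots,c_N$ exist if and only if (G) holds.

(b) Suppose all agents run the same law, with unique solutions. Suppose this law uses only $N$, the agent's own cost and state, and its unlabelled incoming messages and weights. Then it cannot solve the Problem on all fixed strongly connected digraphs.

*Proof.* (a) Sufficiency is Theorem 1. If (G) fails, some nonempty proper set $S$ of agents has no incoming persistent edge. Start the system after all non-persistent weights have vanished. The outputs in $S$ then do not depend on $c_j$ for $j\notin S$. The minimizer $N^{-1}\sum_ic_i$ does.

(b) This is the known symmetry obstruction; compare [15]. Take $N=5$ and two groups of sizes $k$ and $5-k$, where $k\in\{2,3\}$. Give the groups the costs $y^2$ and $(y-1)^2$. Arrange each group in a directed cycle, and give each agent one further in-neighbour from the other group. Use unit weights and identical initial states.

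The graph is strongly connected. All agents in a group follow the same trajectory, and the two trajectories do not depend on $k$. The minimizer $(5-k)/5$ does. ∎

**Scope.** The controllers use $N$ and the agents' labels, and have $O(Nd)$ states per agent. Controller (B) gives agent 1 a special role. As in [1], the vector $x$ is measured, so the output-feedback and disturbance-rejection features of [2] are not covered. The gain $K$ may be very large. No convergence rate is claimed, and no uniform rate is possible under (G), which permits arbitrarily long periods without communication.
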